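\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
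\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillation of Riesz transforms and rectifiability]{Small oscillation of the Riesz transform makes nearly all of a Radon measure rectifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a Radon measure in $\R^{n+1}$ and let $B_0$ be a suitably doubling ball on which the $n$-dimensional Riesz transform satisfies
$$\int_{2B_0}|\RR\mu-m_{\mu,2B_0}(\RR\mu)|^2\,d\mu\le\ve\,\Big(\frac{\mu(B_0)}{\rad(B_0)^n}\Big)^2\mu(B_0).$$
Under a purely qualitative integrability condition, we prove that there is an $n$-rectifiable set $\Gamma$ with $\mu(B_0\setminus\Gamma)\le C\ve^{\gamma_n}\mu(B_0)$, where $\gamma_n>0$. In the plane we obtain the optimal exponent $\gamma_1=1/3$. Moreover, for small $\ve$, a bounded number of Lipschitz graphs carries all of $\mu|_{B_0}$ except for an arbitrarily small portion. This strengthens the conclusion of a recent criterion of Tolsa and removes three of its hypotheses: polynomial growth, the $L^2$ boundedness of $\RR_\mu$, and the existence of a small ball of non-negligible density.
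\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometry of Radon measures in $\R^{n+1}$ whose codimension one Riesz transform is nearly constant in some ball. We show that the $L^2$ oscillation of the Riesz transform alone controls the non-rectifiable part of the measure.

A set is $n$-rectifiable if, up to an $\HH^n$-null set, it can be covered by countably many Lipschitz images of $\R^n$. A measure is $n$-rectifiable if it is carried by such a set and is absolutely continuous with respect to $\HH^n$. For a signed measure $\nu$ we put
$$\RR_r\nu(x)=\int_{|x-y|>r}\frac{x-y}{|x-y|^{n+1}}\,d\nu(y),\qquad \RR_*\nu=\sup_{r>0}|\RR_r\nu|,\qquad \RR\nu=\lim_{r\to0}\RR_r\nu .$$
For a Radon measure $\mu$ and a ball $B=B(x,r)$, let
$$\Theta_\mu(B)=\Theta_\mu(x,r)=\frac{\mu(B)}{r^n},\qquad
\beta_{2,\mu}(x,r)^2=\inf_{L}\frac1{r^{n+2}}\int_B\dist(y,L)^2\,d\mu(y),$$
where $L$ runs over the $n$-planes. We write $M_n\mu(x)$ for the supremum of $\Theta_\mu(x,r)$ over $r>0$, and $\theta^{n,*}_\mu(x)$ for its upper limit as $r\to0$. With $\PP_\mu(B)=\sum_{j\ge0}2^{-j}\Theta_\mu(2^jB)$, the ball $B$ is called $(\PP_\mu,C_0)$-doubling if $\PP_\mu(B)\le C_0\Theta_\mu(B)$. If $\mu$ is infinite and $\PP_\mu(B)<\infty$, then $\RR\mu$ is defined modulo constants. Denoting by $m_{\mu,B}$ the $\mu$-mean over $B$, we set
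\begin{align*}
\Osc_\mu(B)&=\int_B|\RR\mu-m_{\mu,B}(\RR\mu)|^2\,d\mu,\\
\mathcal J_\mu(B)&=\int_B|M_n(\mu|_B)|^2\,d\mu+\int_B\int_0^{2\rad(B)}\beta_{2,\mu}(x,r)^2\,\Theta_\mu(x,r)\,\frac{dr}r\,d\mu(x).
\end{align*}

Nazarov, Tolsa and Volberg \cite{NTV} proved that an $n$-Ahlfors regular measure in $\R^{n+1}$ with $L^2$ bounded Riesz transform is uniformly rectifiable. For general measures with polynomial growth, D\k{a}browski and Tolsa \cite{DT} bounded the Jones--Wolff energy, which is the double integral above, in terms of the Riesz transform. Girela-Sarri\'on and Tolsa \cite{GT} obtained a big uniformly rectifiable piece in any ball where $\mu$ is very flat and $\Osc_\mu$ is very small, assuming also growth and $L^2$ boundedness. Their theorem was used in \cite{AMT} to solve the two-phase problem for harmonic measure. The closest antecedents of our work are the following results of Tolsa.

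\begin{theorema}[{\cite[Theorem 1.1]{T}}]
Let $B_0$ be a closed ball such that $M_n(\mu|_{3B_0})$ and $\RR_*(\mu|_{3B_0})$ belong to $L^2(\mu|_{2B_0})$. Then
\begin{equation}\label{eqA}
\mathcal J_\mu(B_0)\lesssim_n\Osc_\mu(2B_0)+\PP_\mu(B_0)^2\mu(2B_0)+\int_{2B_0}(\theta_\mu^{n,*})^2\,d\mu .
\end{equation}
\end{theorema}

\begin{theoremb}[{\cite[Theorems 1.2 and 1.5]{T}}]
Let $B_0$ be $(\PP_\mu,C_0)$-doubling. Assume that some ball $B_1$ centered in $B_0$ satisfies $\Theta_\mu(B_1)\ge\alpha\Theta_\mu(B_0)$ and $\delta_0\le\rad(B_1)/\rad(B_0)\le\delta_1$, with $\delta_1$ small enough in terms of $n$, $C_0$, $\alpha$ and, in \emph{(2)}, of $C_1$.
\begin{enumerate}
\item Under the integrability assumptions of Theorem A, there is $c>0$, depending only on the preceding constants, such that
\begin{equation}\label{eqB}
c\,\Theta_\mu(B_0)^2\mu(B_0)\le\Osc_\mu(2B_0)+\int_{2B_0}(\theta_\mu^{n,*})^2\,d\mu .
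\end{equation}
\item Suppose that $C_1\Theta_\mu(B_0)$ bounds both the operator norm of the Riesz transform in $L^2(\mu|_{2B_0})$ and the densities $\Theta_\mu(x,r)$ with $x\in2B_0$, $r\le4\rad(B_0)$. If
\begin{equation}\label{eqosc}
\Osc_\mu(2B_0)\le\ve\,\Theta_\mu(B_0)^2\mu(B_0)
\end{equation}
with $\ve$ small enough, then $\mu(\Gamma\cap2B_0)\ge\tau\mu(B_0)$ for some uniformly $n$-rectifiable set $\Gamma$ and some $\tau>0$.
\end{enumerate}
\end{theoremb}

Lloret and Tolsa \cite{LT} proved a variant of (2), again involving the ball $B_1$, and applied it to harmonic measure.

We keep only the doubling condition and \eqref{eqosc}, together with the qualitative assumption
\begin{equation}\label{eqQ}
M_n(\mu|_{2B_0}),\ \RR_*(\mu|_{2B_0})\in L^2(\mu|_E)\quad\text{for every compact $E$ in the interior of $2B_0$.}
\end{equation}
This holds under the hypotheses of either part of Theorem B, and the norms in \eqref{eqQ} appear in no estimate. Our main result is the following.

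\begin{theorem}\label{main}
Let $\mu$ be a non-zero Radon measure in $\R^{n+1}$ and let $B_0$ be a $(\PP_\mu,C_0)$-doubling ball satisfying \eqref{eqQ} and \eqref{eqosc}.
\begin{itemize}
\item[(i)] There is an $n$-rectifiable set $\Gamma$ such that
$$\mu(B_0\setminus\Gamma)\le C(n,C_0)\,\ve^{\gamma_n}\,\mu(B_0),$$
where $\gamma_n>0$ depends only on $n$. One can take $\gamma_1=1/3$, and in every dimension the statement fails for exponents larger than $1/3$.
\item[(ii)] For each $\delta>0$ there are $\ve_0>0$ and $L\ge1$, depending on $n$, $C_0$, $\delta$, with the following property. If $\ve\le\ve_0$, there is a set $G\subset B_0$ with $\mu(G)\ge(1-\delta)\mu(B_0)$ which is contained in at most $L$ rotated Lipschitz graphs of slope at most $\delta$, and such that
$$L^{-1}\Theta_\mu(B_0)\le\Theta_\mu(x,r)\le L\,\Theta_\mu(B_0)\quad\text{for $x\in G$, $0<r\le\rad(B_0)$.}$$
\end{itemize}
\end{theorem}

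A union of $L$ Lipschitz graphs is uniformly rectifiable, so (ii) gives the conclusion of Theorem B(2) with any $\tau<1$. For $n\ge2$ our exponent $\gamma_n$ comes from a compactness argument. We expect that $1/3$ is the right value in all dimensions, but we have not been able to prove this.

\begin{coro}\label{coro}
The inequality \eqref{eqB} holds, with $c=c(n,C_0)$, for every $(\PP_\mu,C_0)$-doubling ball $B_0$ satisfying \eqref{eqQ}.
\end{coro}

It is asked in \cite{T} whether one of the last two terms in \eqref{eqA} can be omitted. By the corollary, the first of them is superfluous for all $\PP_\mu$-doubling balls. The second is superfluous for all balls.

\begin{theorem}\label{main2}
If $\mu$ and $B_0$ satisfy \eqref{eqQ}, then
$$\mathcal J_\mu(B_0)\lesssim_n\Osc_\mu(2B_0)+\PP_\mu(B_0)^2\mu(2B_0).$$
\end{theorem}

The surface measure of a hyperplane shows that the two terms cannot be omitted together. Note also that the case $\ve=0$ of Theorem \ref{main} shows that reflectionless measures, in the sense of \cite{T}, are rectifiable. See \cite[Corollary 1.4]{T} and \cite{CLL} for earlier results on these measures.

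The proof of Theorem \ref{main} starts from an identity which expresses $\|\RR\nu\|^2_{L^2(\nu)}$ as a positive square function. It is obtained by averaging over the base point the monotonicity formula of Weiss \cite{W}, written with a Gaussian weight as in \cite{Po}. It plays the role that the curvature identities of \cite{MV,TV} play in the plane, and it gives compactness without any growth condition. We then prove that the limit measures have positive density almost everywhere, transfer this information back to $\mu$, and iterate.

Several other ideas are borrowed. Lemma \ref{lemvar} adapts the variational argument of Eiderman, Nazarov and Volberg \cite{ENV}, which is also used in \cite{NTV,GT,T}. Lemma \ref{lemquiet} is in the spirit of the collapse lemma of Jaye and Nazarov \cite{JN}. The regularized stopping time of Lemma \ref{lemflat} goes back to David and Semmes \cite{DS}. In the plane we use the known link between critical measures and holomorphic quadratic differentials; see \cite{MR}.

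\section{Preliminaries}

\subsection{Notation and known results}
We write $d=n+1$ and $U_r=B(0,r)$. The balls $B(x,r)$ are open. Implicit constants depend only on $n$ unless otherwise stated, and integrals with no measure indicated are Lebesgue integrals. From now on the Riesz kernel is normalized as $K(x)=x/(\HH^n(S^n)|x|^d)$. Thus $\dv\RR\nu=\nu$ and
\begin{equation}\label{eqL1}
\int_{B(x,r)}|\RR\nu|\lesssim r\,\|\nu\|.
\end{equation}

We use freely the covering and differentiation theorems for Radon measures, the weak type inequality for the centered maximal operator, and the existence of densities for rectifiable measures \cite{Ma}. Besides Theorem A, we need the next two results.

\begin{theorem}[\cite{AT}; see also {\cite[Section 8.1]{T}}]\label{teoAT}
If $0<\theta^{n,*}_\mu(x)<\infty$ and $\int_0^1\beta_{2,\mu}(x,r)^2\Theta_\mu(x,r)\frac{dr}r<\infty$ for $\mu$-a.e.\ $x$, then $\mu$ is $n$-rectifiable.
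\end{theorem}

\begin{theorem}[see \cite{DS} and {\cite[Chapter 2]{Tb}}]\label{teoweak}
If $\Gamma$ is a Lipschitz graph of slope at most $1$ and $\pi$ is a finite signed measure in $\R^d$, then
$\HH^n(\{z\in\Gamma:\RR_*\pi(z)+M_n|\pi|(z)>\lambda\})\lesssim\|\pi\|/\lambda$ for all $\lambda>0$.
\end{theorem}

We will also use that a locally Lipschitz subharmonic function $F\ge0$ in $U_2$ satisfies
\begin{equation}\label{eqsub}
\int_{U_{3/2}\cap\{F<\delta\}}|\nabla F|^2\lesssim\delta\int_{U_2}F .
\end{equation}
To see this, take $\zeta$ with $\zeta(0)=\zeta'(0)=0$ and $\zeta''=\mathbf 1_{(0,\delta)}$, and integrate $\Delta\zeta(F)\ge\zeta''(F)|\nabla F|^2$ against a cutoff function.

\subsection{A cubic energy}
Let $\nu\ge0$ be a compactly supported measure and let $u$ be its potential, so that $\nabla u=\RR\nu$. Let $\phi_t$ be the Gaussian density with covariance $tI$, and put
$$u_t=\phi_t*u,\qquad\rho_t=\phi_t*\nu,\qquad\Phi(\nu)=\sup_{t>0}\,t\int\rho_t^3 .$$
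Note that $u_t-u=\frac12\int_0^t\rho_s\,ds$. The functional $\Phi^{1/3}$ is monotone, subadditive and weakly lower semicontinuous, and it does not increase under mollification. If $Q$ runs over a grid of cubes of diameter $\sqrt t/2$, then
\begin{equation}\label{eqgrid}
t\int\rho_t^3\approx t^{-n}\sum_Q\nu(Q)^3\approx\int\Theta_\nu(x,\sqrt t)^2\,d\nu(x).
\end{equation}
Write $\|f\|_*=\sup_{a\in\R^d}\|f(\cdot+a)\|_{L^2(\nu)}$. H\"older's inequality gives $\sum\nu(Q)\nu(Q+a)^2\lesssim\sum\nu(Q)^3$, and so $\|\Theta_\nu(\cdot,r)\|_*^2\lesssim\Phi(\nu)$ for all $r$. Set
$$I_r\nu(x)=\int_{B(x,r)}\frac{d\nu(y)}{|x-y|^{n-1}},\qquad P_t(x)=\int\frac{d\nu(y)}{(\sqrt t+|x-y|)^d}.$$
Decomposing into annuli and using Minkowski's inequality, we get
\begin{equation}\label{eqstar}
\|\rho_t\|_*+\|P_t\|_*\lesssim(\Phi(\nu)/t)^{1/2},\qquad\|u_t-u\|_*+\|I_{\sqrt t}\nu\|_*\lesssim(t\,\Phi(\nu))^{1/2}.
\end{equation}
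We also have
\begin{equation}\label{eqhess}
|D^2u_t(x+\sqrt t\,\xi)|\lesssim(1+|\xi|)^dP_t(x),
\end{equation}
and Plancherel's theorem gives, for $|a|\le2\sqrt t$,
\begin{equation}\label{eqplan}
\|\nabla u_t-\nabla u\|_2^2+\|\nabla u(\cdot+a)-\nabla u\|_2^2\lesssim\int(u_t-u)\,d\nu .
\end{equation}
If $\Phi(\nu)<\infty$, the integral
$$\BB_\nu(X)=\frac12\iint K(x-y)\cdot(X(x)-X(y))\,d\nu(x)\,d\nu(y)$$
converges absolutely for every Lipschitz vector field $X$.

\begin{lemma}\label{lemcont}
Let $\nu_k\to\nu$ weakly, with supports in a fixed ball and $\sup_k\Phi(\nu_k)<\infty$. Then the potentials satisfy $u^{(k)}\to u$ in $W^{1,2}_{loc}$, and $(u^{(k)})^j\nu_k\to u^j\nu$ weakly for $j=1,2$. Also, $\BB_{\nu_k}(X_k)\to\BB_\nu(X)$ if $X_k\to X$ in $C^1_{loc}$.
\end{lemma}

\begin{proof}
The assertions are clear if the kernels are smoothed at a fixed scale $\sqrt t$. By \eqref{eqstar} and \eqref{eqplan}, the resulting errors tend to $0$ with $t$, uniformly in $k$.
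\end{proof}

\subsection{Admissible fields}
Put $T(V)=V\otimes V-\frac12|V|^2I$. A smooth gradient field satisfies $\dv T(V)=V\dv V$. Suppose that $V=\RR\nu+H$ in a ball, where $\Phi(\nu)<\infty$ and $H$ is the gradient of a harmonic function. Mollifying $\nu$ and using Lemma \ref{lemcont}, we obtain
\begin{equation}\label{eqT}
-\int T(V):DX=\BB_\nu(X)+\int H\cdot X\,d\nu
\end{equation}
for all smooth, and hence all Lipschitz, $X$ compactly supported in that ball.

Let $\Omega$ be an open ball. We call $V=\nabla u\in L^2_{loc}(\Omega)$ \emph{admissible} if $\mu=\dv V$ is a non-negative measure, $\Phi(\mu|_B)<\infty$ for all balls $B\Subset\Omega$, and
$$\dv T(V)=g\,\mu\quad\text{for some $g\in L^2_{loc}(\mu)$.}$$
Whenever an admissible field is given, $\mu$ and $g$ have this meaning. The rescaled field $\lambda V(x+r\,\cdot)$ is again admissible, with data $\lambda r^{-n}\mu(x+r\,\cdot)$ and $\lambda g(x+r\,\cdot)$. We write $\NN(x,r)=\fint_{B(x,r)}|V|$. Integration against a bump function gives
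\begin{equation}\label{eqmass}
\Theta_\mu(x,r/2)\lesssim\fint_{B(x,r)}|V-a|\quad\text{for all $a\in\R^d$.}
\end{equation}

\begin{lemma}\label{lemadm}
Assume \eqref{eqQ} and $\PP_\mu(B_0)<\infty$, and let $m=m_{\mu,2B_0}(\RR\mu)$. The field $V=\RR\mu-m$, defined Lebesgue a.e., is admissible in the interior of $2B_0$, with $g=\RR\mu-m$ $\mu$-a.e. Moreover, $\fint_{2B_0}|V-a|\lesssim\PP_\mu(B_0)$ for some $a\in\R^d$.
\end{lemma}

\begin{proof}
Let $\nu=\mu|_B$, with $B$ compactly contained in the interior of $2B_0$. By \eqref{eqQ} and \eqref{eqgrid}, $\Phi(\nu)<\infty$. By antisymmetry and dominated convergence, $\BB_\nu(X)=\lim_{r\to0}\int X\cdot\RR_r\nu\,d\nu=\int X\cdot\RR\nu\,d\nu$ for $X$ compactly supported in $B$. So the first assertion follows from \eqref{eqT}. For the second, apply \eqref{eqL1} to $\mu|_{3B_0}$. The Riesz transform of the remaining mass oscillates by at most $C\PP_\mu(B_0)$ in $2B_0$.
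\end{proof}

\section{The square function identity}\label{secid}

In this section $\nu\ge0$ has compact support, $\Phi(\nu)<\infty$, and there is $g\in L^2(\nu)$ such that $\BB_\nu(X)=\int g\cdot X\,d\nu$ for all Lipschitz $X$. We define
$$b(x,y)=(y-x)\cdot\nabla u(y)-u(y)+u(x),\qquad q(t)=\frac1t\iint b(x,y)^2\,\phi_t(y-x)\,dy\,d\nu(x).$$
A dot denotes the derivative $t\,\partial_t$.

\begin{propo}\label{propid}
We have $\displaystyle\int_0^\infty q(t)\,\frac{dt}t=2\,\|g\|^2_{L^2(\nu)}$.
\end{propo}

\begin{proof}
Let $v(x,\xi)=t^{-1/2}(u(x+\sqrt t\,\xi)-u(x))$. Denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(d\nu(x)\,\phi_1(\xi)d\xi)$, and put $h(t)=\langle v,v\rangle$. With derivatives taken in $\xi$,
$$2\dot v=\xi\cdot\nabla v-v=t^{-1/2}\,b(x,x+\sqrt t\,\xi),\qquad q=4\langle\dot v,\dot v\rangle.$$

Suppose first that $\nu$ is smooth. The operator $\mathcal A=-\Delta+\xi\cdot\nabla-1$ is symmetric and $\mathcal Av=2\dot v-\Delta v$. The key point is that, by antisymmetry,
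$$\langle v,\Delta v\rangle=\iint(u(y)-u(x))\,\phi_t(y-x)\,d\nu(x)\,d\nu(y)=0.$$
For the same reason,
$$\langle2\dot v,\Delta v\rangle=\iint(y-x)\cdot\nabla u(y)\,\phi_t(y-x)\,d\nu(x)\,d\nu(y)=-t\int\nabla\rho_t\cdot\nabla u\,d\nu=-2t\,\partial_t\BB_\nu(\nabla u_t).$$
Hence $\dot h=\langle v,\mathcal Av\rangle$ and $\ddot h=2\langle\dot v,\mathcal Av\rangle=q+2t\,\partial_t\BB_\nu(\nabla u_t)$. That is,
\begin{equation}\label{eqint}
\int_{t_1}^{t_2}q\,\frac{dt}t=\Big[\dot h(t)-2\BB_\nu(\nabla u_t)\Big]_{t_1}^{t_2}.
\end{equation}
Expanding the products, we see that $h$, $\langle v,\dot v\rangle$ and $q$ are continuous under the convergence in Lemma \ref{lemcont}, locally uniformly in $t$. So \eqref{eqint} extends by mollification to our measure $\nu$.

It remains to treat the endpoints. We have $(K-\phi_t*K)(z)=\int_0^t\frac z{2s}\phi_s(z)\,ds$. Thus, by \eqref{eqhess} and \eqref{eqstar},
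$$\Big|\int g\cdot\nabla u_t\,d\nu-\int|\nabla u_t|^2\,d\nu\Big|\lesssim\int_0^t\!\!\int P_t\,\rho_{2s}\,d\nu\,ds\lesssim\Phi(\nu).$$
Therefore $\nabla u_t$ is bounded in $L^2(\nu)$. As $t\to0$ it tends weakly to $g$, since $\int X\cdot\nabla u_t\,d\nu\to\BB_\nu(X)$ for Lipschitz $X$. It follows that $\BB_\nu(\nabla u_t)$ tends to $\|g\|_{L^2(\nu)}^2$ as $t\to0$. It tends to $0$ as $t\to\infty$.

Write $u=u_t-(u_t-u)$ and expand $u_t$ to first order at $x$. Then \eqref{eqstar} and \eqref{eqhess} give $h(t)\lesssim\|\nabla u_t\|_{L^2(\nu)}^2+\Phi(\nu)$, so $h$ is bounded. By \eqref{eqint} and $q\ge0$, the function $\dot h$ has limits, possibly infinite, at $0$ and at $\infty$. Since $h$ is bounded, both limits vanish.
\end{proof}

\begin{propo}\label{propglob}
We have $\Phi(\nu)\lesssim\|g\|_{L^2(\nu)}^2$.
\end{propo}

\begin{proof}
The function $\FF(t)=t\int\rho_t^3+3t^2\int\rho_t|\nabla\rho_t|^2$ tends to $0$ as $t\to\infty$. By Proposition \ref{propid}, it suffices to prove that $-\dot\FF(t)\lesssim q(2t)$. By scaling we may take $t=1$. Write
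\begin{gather*}
\rho=\rho_t=e^f,\qquad w=|\nabla f|^2,\qquad A=1+\Delta f,\\
M=-D^2f,\qquad\Sigma=I-M,\qquad\varsigma=\nabla f\cdot\Sigma\nabla f.
\end{gather*}
The probability measure $d\nu_z(x)=\phi_1(z-x)\,d\nu(x)/\rho(z)$ has mean $z+\nabla f(z)$ and covariance $\Sigma(z)$. In particular $\Sigma\ge0$. The derivatives of $f$ grow at most linearly and $\rho$ has Gaussian decay, which justifies the integrations by parts below.

For $\mathcal L=-\partial_t+\frac12\Delta+\nabla f\cdot\nabla$ we have $\partial_t\int\rho F=-\int\rho\,\mathcal LF$. Also $\mathcal Lf=w/2$ and $\mathcal L\nabla f=0$, so that
$$\mathcal L(\rho^2)=3w\rho^2,\qquad\mathcal L(\rho^2w)=\rho^2\big(3w^2+|M|^2+4\varsigma-4w\big),$$
where $|M|$ is the Hilbert--Schmidt norm. Hence
$$\dot\FF(1)=\int\rho^3\,(1+15w-9w^2-3|M|^2-12\varsigma).$$
The divergences of $\rho^3\nabla f$, $\rho^3w\nabla f$ and $\rho^3(\Delta f\,\nabla f-D^2f\,\nabla f)$ are $\rho^3J_1$, $\rho^3J_2$ and $\rho^3J_3$, where
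$$J_1=3w+A-1,\quad J_2=3w^2-3w+wA+2\varsigma,\quad J_3=(1-A)^2-|M|^2+3wA-3\varsigma.$$
Adding $\rho^3(3J_2-J_3-2J_1)$ to the integrand, we arrive at
\begin{equation}\label{eqF}
-\dot\FF(1)=\int\rho^3\big(2(|M|^2-1)+A^2+3\varsigma\big).
\end{equation}

Next, since $\Delta_yb=(y-x)\cdot\nabla\nu+\nu$, we have
$$e(x,z):=\Delta\big(\phi_1*b(x,\cdot)\big)(z)=(z-x)\cdot\nabla\rho(z)+\Delta\rho(z)+\rho(z).$$
When $x$ has law $\nu_z$, the mean of $e/\rho$ is $A$ and its variance is $\varsigma$. The total variance of $\nabla_ze/\rho$ is $|\Sigma^{1/2}D^2\rho|^2/\rho^2$. Therefore
$$\DD:=A^2+\varsigma+|\Sigma^{1/2}(M-\nabla f\otimes\nabla f)|^2\le\rho^{-2}\int(e^2+|\nabla_ze|^2)\,d\nu_z(x).$$
By Cauchy--Schwarz, $e^2+|\nabla_ze|^2\lesssim(\phi_1*b(x,\cdot)^2)(z)$. Thus $\int\rho^3\DD\lesssim q(2)$.

By \eqref{eqF}, it only remains to check that $|M|^2-1\le C\DD$. Since $\Sigma\ge0$ has trace $n+A$, we have $|M|^2\lesssim1+A^2$, so we may assume that $\DD$ is small. Choose coordinates in which $M$ is diagonal, with entries $m_i\le1$. If $m_i\le3/4$, then $(\partial_if)^2\le4\DD$ and $|m_i-(\partial_if)^2|\le2\DD^{1/2}$, whence $|m_i|\le6\DD^{1/2}$. As $\sum m_i=1-A$, at most one $m_i$ exceeds $3/4$, and its square is at most $1$. So $|M|^2-1\le36d\,\DD$.
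\end{proof}

\section{The local estimate and the proof of Theorem \ref{main2}}

\begin{lemma}\label{lemloc}
Let $V$ be admissible in $U_4$, let $a\in\R^d$, and put $N=\fint_{U_4}|V-a|$. Then
$$\Phi(\mu|_{U_1})+|a|^2\mu(U_1)\lesssim\int_{U_2}|g|^2\,d\mu+N^2\mu(U_2).$$
\end{lemma}

\begin{proof}
Let $1\le s<S\le2$ and $\nu=\mu|_{U_S}$. Take a cutoff $0\le\chi\le1$, equal to $1$ on $U_s$ and supported in $U_{(s+S)/2}$, with $|\nabla\chi|\lesssim(S-s)^{-1}$. Write $V=\RR\nu+a+H$ in $U_S$. By \eqref{eqmass} we have $\mu(U_2)\lesssim N$. So \eqref{eqL1} and the mean value property give $|H|\lesssim(S-s)^{-d}N$ on $\supp\chi$.

Apply \eqref{eqT} with $X=\chi^3a$. Since $|\BB_\nu(X)|\lesssim|a|(S-s)^{-1}\int\chi^2I_4\nu\,d\nu$, Cauchy--Schwarz yields
$$|a|^2\int\chi^3\,d\mu\lesssim Z:=\int_{U_2}|g|^2\,d\mu+(S-s)^{-2d}\big(N^2\mu(U_2)+\|I_4\nu\|_{L^2(\nu)}^2\big).$$
Comparing $\BB_{\chi\mu}(X)$ with $\BB_\nu(\chi^2X)$, we find that $\chi\mu$ satisfies the assumptions of Section \ref{secid} with the function
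\begin{equation}\label{eqgchi}
g_\chi(x)=\chi(x)\,(g-a-H)(x)+\int K(x-y)\,(\chi(y)-\chi(x))\,d\nu(y).
\end{equation}
By Proposition \ref{propglob}, $\Phi(\mu|_{U_s})\lesssim\|g_\chi\|_{L^2(\chi\mu)}^2\lesssim Z$.

For $0<r<1$, \eqref{eqstar} gives $\|I_4\nu\|^2_{L^2(\nu)}\lesssim r^2\Phi(\nu)+r^{2-2n}N^2\mu(U_2)$. Choose $r=c(S-s)^d$ with $c$ small. Then the bounded function $F(s)=\Phi(\mu|_{U_s})+|a|^2\mu(U_s)$ satisfies
$$F(s)\le\tfrac12F(S)+C\int_{U_2}|g|^2\,d\mu+C(S-s)^{-2dn}N^2\mu(U_2).$$
The lemma follows by iterating along the radii $2-\vartheta^j$, $j\ge0$, where $\vartheta^{2dn}=3/4$.
\end{proof}

\begin{lemma}\label{lemrect}
Under \eqref{eqQ}, the restriction of $\mu$ to the set of interior points of $2B_0$ where $\theta_\mu^{n,*}>0$ is $n$-rectifiable.
\end{lemma}

\begin{proof}
Apply Theorem A to $\mu|_{2B_0}$ on small balls, and then Theorem \ref{teoAT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
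We may assume that $\rad(B_0)=1$ and that the right hand side, which we call $Z$, is finite. Let $B$ be a closed ball of radius $1/20$ with center $x\in B_0$. By Lemma \ref{lemrect}, $\Theta_\mu(y,r)\to\theta_\mu^{n,*}(y)$ for $\mu$-a.e.\ $y\in2B$. Fatou's lemma, \eqref{eqgrid}, and Lemmas \ref{lemloc} and \ref{lemadm} give
$$\int_{2B}(\theta_\mu^{n,*})^2\,d\mu\lesssim\Phi(\mu|_{B(x,1/4)})\lesssim Z.$$
So $\mathcal J_\mu(B)\lesssim Z$ by Theorem A. Now cover $B_0$ by boundedly many balls $\frac12B$. The radii $r\ge1/40$ contribute at most $C\PP_\mu(B_0)^2\mu(B_0)$ to $\mathcal J_\mu(B_0)$.
\end{proof}

\section{The compactness lemma}

For $V=\nabla u$, we measure the lack of homogeneity about a point $x$ by
$$\omega(x,r)=\inf_{c\in\R}\frac1r\fint_{B(x,r)}|(y-x)\cdot\nabla u(y)-u(y)-c|\,dy,\qquad\omega^*(x,r)=\sup_{0<s\le r}\omega(x,s).$$
The quantity $\omega(x,r)$ is a seminorm in $V$. It is at most $C\NN(x,r)$ by Poincar\'e's inequality, and at most $Cr\|DV\|_\infty$ if $V$ is smooth. We also put $Y_p(y)=\sign(p\cdot y)\,p$, so that $\dv Y_p=2|p|\,\HH^n|_{p^\perp}$.

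\begin{lemma}[Compactness Lemma]\label{lemcomp}
Let $V_k$ be admissible in $\Omega$ and bounded in $L^1_{loc}$, with $\int_B|g_k|^2d\mu_k\to0$ for all balls $B\Subset\Omega$. Along a subsequence, the following holds.
\begin{itemize}
\item[(a)] $V_k\to V$ in $L^2_{loc}$ and $\mu_k\to\mu$ weakly, where $V$ is admissible with $g=0$.
\item[(b)] $\lim_{r\to0}\limsup_k\int_B\omega_k^*(x,r)^2\,d\mu_k(x)=0$ for all balls $B\Subset\Omega$.
\item[(c)] Suppose also that $\Omega=U_4$, $\omega_k(0,1)\to0$ and $\int_{U_1}\omega_k(x,2)^2\,d\mu_k(x)\to0$. Then in $U_1$ either $V$ is constant or $V=Y_p$ for some $p\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eqmass} we may assume that $\mu_k\to\mu$. Take a ball $B'\Subset\Omega$ with $\mu(\partial B')=0$. By Lemma \ref{lemloc} and a finite covering, $\Phi(\mu_k|_{B'})$ is bounded. So $\RR(\mu_k|_{B'})$ converges in $L^2_{loc}$, by Lemma \ref{lemcont}. The harmonic fields $V_k-\RR(\mu_k|_{B'})$ form a normal family in $B'$. Finally, $T(V_k)\to T(V)$ in $L^1_{loc}$ and $g_k\mu_k\to0$.

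(b) Let $B\Subset B'$ and take a cutoff $\chi$ supported in $B'$ and equal to $1$ near $\overline B$. Let $q_k$ and $q$ be associated with $\chi\mu_k$ and $\chi\mu$. The $L^2(\chi\mu_k)$ norms of the functions \eqref{eqgchi} converge to the corresponding norm for $\mu$. Indeed, the term with $g_k$ tends to $0$, the harmonic terms converge uniformly, and the part of the integral near the diagonal is uniformly small by \eqref{eqstar}. By Proposition \ref{propid}, $\int_0^\infty q_k\frac{dt}t\to\int_0^\infty q\frac{dt}t$. Since $q_k\to q$ pointwise, Fatou's lemma on $(r^2,\infty)$ gives
$$\limsup_k\int_0^{r^2}q_k\,\frac{dt}t\le\int_0^{r^2}q\,\frac{dt}t.$$
The fields $V_k-\RR(\chi\mu_k)$ are uniformly smooth near $\overline B$, and $\int_0^{s^2}t^{-2}\phi_t\,dt\gtrsim s^{-d-2}$ on $U_s$. Hence, for small $r$,
$$\int_B\omega_k^*(x,r)^2\,d\mu_k(x)\le C\int_0^{r^2}q_k\,\frac{dt}t+C'r^2,$$
with $C'$ independent of $k$ and $r$. This proves (b).

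(c) The continuous functions $\omega_k(\cdot,2)$ converge uniformly on $\overline U_1$, so $\omega(\cdot,2)=0$ on $U_1\cap\supp\mu$. Thus $(y-x)\cdot\nabla V(y)=0$ in $U_1$, in the sense of distributions, for $x=0$ and for all $x\in U_1\cap\supp\mu$. If $\mu(U_1)=0$, then $V$ is harmonic and $0$-homogeneous, hence constant. Otherwise, $V$ is invariant along the linear span $L$ of $U_1\cap\supp\mu$. So in $U_1$ the measure $\mu$ is a multiple of Lebesgue measure on $L$. It is homogeneous of degree $-1$, which forces $\dim L=n$. Hence $V=a+Y_p$ with $p\perp L$, $p\neq0$. Since $0=\dv T(V)=a\mu$, we get $a=0$.
\end{proof}

\section{The contraction lemma}

Let $V$ be admissible in $\Omega$ and let $\tau\ge0$. We call $x\in\Omega$ \emph{$\tau$-quiet} if $\limsup_{r\to0}r^{-d}\mu(B(x,r))>0$ and
$$\int_{B(x,r)}|g|^2\,d\mu\le\tau^2\mu(B(x,r))\quad\text{whenever $B(x,r)\subset\Omega$.}$$
The first condition holds $\mu$-a.e.

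\begin{lemma}\label{lemquiet}
Let $x$ be $\tau$-quiet and $B(x,r)\subset\Omega$.
\begin{itemize}
\item[(a)] $\NN(x,r)\lesssim\tau+\fint_{B(x,r)}|V-p|$ for every $p\in\R^d$.
\item[(b)] There is $\kappa_0=\kappa_0(n)\in(0,1)$ such that, if $\NN(x,r)\le2\NN(x,\kappa_0r)$, then $\NN(x,r)\lesssim\Theta_\mu(x,r)+\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x=0$. Let $a_s$ be the mean of $V$ on $U_s$ and $N_s=\fint_{U_s}|V-a_s|$. Interior estimates for $V-\RR(\mu|_{U_{s/4}})$, together with \eqref{eqL1}, give
\begin{equation}\label{eqdecay}
N_{\kappa s}\lesssim\kappa N_s+\kappa^{-n}\Theta_\mu(0,s/4)\quad\text{for $0<\kappa\le1/8$.}
\end{equation}
For (a), it is enough to rule out that $|p|=1$ and $\tau+\fint_{U_r}|V-p|\le c_0$, with $c_0=c_0(n)$ small. If $|a_s|\ge1/2$, Lemma \ref{lemloc} and \eqref{eqmass} give
\begin{equation}\label{eqcoll}
\mu(U_{s/4})\lesssim(\tau^2+N_s^2)\,\mu(U_{s/2})\lesssim(\tau^2+N_s^2)\,N_s\,s^n.
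\end{equation}
Fix $\kappa$ small and then $c_0$ small. By induction, \eqref{eqdecay} and \eqref{eqcoll} imply $N_{\kappa^jr}\le2^{1-j}c_0$ for all $j$, and $|a_s-p|+N_s\lesssim c_0$ for all $s\le r$. Then \eqref{eqcoll} gives $\mu(U_{s/4})\le2^{-d-1}\mu(U_{s/2})$ for all $s\le r$. So $\mu(U_s)=o(s^d)$, and $0$ is not quiet.

Part (b) follows from (a) on $U_{\kappa_0r}$ and \eqref{eqdecay}, for $\kappa_0$ small.
\end{proof}

Write $\MM(x,r)=r^n\NN(x,10r)$. By \eqref{eqmass}, $\mu(B(x,r))\lesssim\MM(x,r)$.

\begin{lemma}[Contraction Lemma]\label{lemcontr}
Let $B(x,10r)\subset\Omega$ and $0<\kappa\le1/100$. If the points $x_i\in B(x,r)$ are $\tau$-quiet and $\kappa r$-separated, then
$$\sum_i\MM(x_i,\kappa r)\lesssim\kappa^{1/2}\MM(x,r)+\kappa^{-n-2}\big(\mu(B(x,2r))+\tau r^n\big).$$
\end{lemma}

\begin{proof}
By homogeneity, it suffices to bound the sum by $C\kappa^{1/2}$ when $x=0$, $r=1$, $\MM(0,1)\le1$ and $\mu(U_2)+\tau\le\kappa^{n+2}$. The harmonic field $H=V-\RR(\mu|_{U_2})$ is bounded in $L^1(U_2)$, and hence in $C^2(U_{3/2})$. By \eqref{eqL1}, the mean of $|V-H|$ on $B(x_i,10\kappa)$ is at most $C\kappa^2$. Lemma \ref{lemquiet}(a) with $p=H(x_i)$ gives
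$$\NN(x_i,10\kappa)\lesssim\kappa|DH(x_i)|+\kappa^2.$$
In particular $|H|<C\kappa$ on $B(x_i,\kappa)$. Therefore
$$\sum_i\MM(x_i,\kappa)\lesssim\kappa+\int_{U_{3/2}\cap\{|H|<C\kappa\}}|DH|\lesssim\kappa^{1/2},$$
by \eqref{eqsub} applied to the absolute values of the components of $H$.
\end{proof}

For a set $F$ of $\tau$-quiet points, let $\cS_F(r)$ be the supremum of $\sum_i\MM(x_i,r)$ over the $r$-separated families in $F$. Then $\mu(F)\lesssim\cS_F(r)$. By the lemma, there are $\kappa_1,C_2>0$ depending on $n$ such that, for any maximal $r$-separated family $\{y_j\}\subset F$,
\begin{equation}\label{eqS}
\cS_F(\kappa_1r)\le\sum_j\Big(\tfrac12\MM(y_j,r)+C_2\,\mu(B(y_j,2r))+C_2\tau r^n\Big).
\end{equation}

\section{The variational lemma}

\begin{lemma}[Variational Lemma]\label{lemvar}
Let $V_k$ be smooth gradient fields near $\overline U_2$, with $\mu_k=\dv V_k\ge0$. Suppose that $\|V_k\|_{L^1(U_2)}$ and $\Phi(\mu_k|_{U_2})$ are bounded and that $\ve_k=\int_{U_2}|V_k|\,d\mu_k\to0$. Then $\mu_k(U_{5/4})\to0$.
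\end{lemma}

\begin{proof}
In this proof constants may depend on the assumed bounds. We omit the index $k$ and restrict $\mu$ to $U_2$. Note that $\|\mu\|^3\lesssim\Phi(\mu)$. Fix $\delta\in(0,1)$ and let $\Psi(p)=(\delta^2+|p|^2)^{1/2}-\delta$. For measurable $a:U_2\to[0,1]$, set
$$V_a=V-\RR((1-a)\mu),\qquad J(a)=\int\Psi(V_a)\,a\,d\mu+\delta\int(1-a)\,d\mu .$$
Weak-$*$ convergence of $a$ implies uniform convergence of $V_a$, so $J$ has a minimizer $a$. Put $\nu=a\mu$. Then $\dv V_a=\nu$ in $U_2$, $J(a)\le J(1)\le\ve_k$, and $\|\mu-\nu\|\le\ve_k/\delta$.

The function $w(y)=\int K(x-y)\cdot\nabla\Psi(V_a(x))\,d\nu(x)$ is continuous, and harmonic off $\supp\nu$. Differentiating $J(a(1-s\mathbf 1_E))$ at $s=0^+$ gives $\int_E(\Psi(V_a)+w)\,d\nu\le\delta\nu(E)$ for every Borel set $E$. Hence
$$F=(\Psi(V_a)+w-2\delta)_+$$
vanishes near $\supp\nu$. As $\Psi$ is convex, $F$ is locally Lipschitz and subharmonic in $U_2$. By \eqref{eqL1}, $\int_{U_2}F\lesssim1$.

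Let $\chi$ be a cutoff equal to $1$ on $U_{5/4}$ and supported in $U_{3/2}$, and let $\eta=\chi\,(1-F/\delta)_+$. By \eqref{eqsub}, $\|\nabla\eta\|_2\lesssim\delta^{-1/2}$. On $\{F<\delta\}$ we have $|V_a|\le4\delta+|w|$. Thus
$$\nu(U_{5/4})\le\int\eta\,d\nu=-\int V_a\cdot\nabla\eta\lesssim\delta^{-1/2}\big(\delta+\|w\|_{L^2(U_2)}\big).$$
Since $|\nabla\Psi|^2\le\min(1,2\Psi/\delta)$, the measures $(\partial_i\Psi(V_a))_\pm\,\nu$ are dominated by $\mu$ and their masses tend to $0$ as $k\to\infty$. By Lemma \ref{lemcont}, $w\to0$ in $L^2(U_2)$. So $\limsup_k\mu_k(U_{5/4})\lesssim\delta^{1/2}$, and $\delta$ is arbitrary.
\end{proof}

\begin{propo}\label{proppos}
If $V$ is admissible with $g=0$, then $\theta_\mu^{n,*}>0$ $\mu$-a.e.
\end{propo}

\begin{proof}
Let $F_j$ be the set of $0$-quiet points $x$ with $\dist(x,\partial\Omega)>20/j$ such that $\MM(x,r)\ge4C_2\,\mu(B(x,2r))$ for all $r\le1/j$. By \eqref{eqS}, $\cS_{F_j}(\kappa_1r)\le\frac34\cS_{F_j}(r)$ for these $r$, so $\mu(F_j)=0$. Thus at $\mu$-a.e.\ $x$ there are arbitrarily small radii with $\MM(x,r)<4C_2\,\mu(B(x,2r))$.

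Suppose that $\{\theta_\mu^{n,*}=0\}$ has positive measure, and rescale along such radii at one of its density points. We obtain admissible fields $V_k$ in $U_5$ with
$$g_k=0,\qquad\NN_k(0,5)\lesssim1,\qquad\mu_k(U_1)=1,\qquad\eta_k:=\mu_k(U_3\cap\{\theta_{\mu_k}^{n,*}>0\})\to0.$$
Fix $k$, omit it from the notation, and let $u$ be the potential of $\nu=\mu|_{U_3}$. By Lemma \ref{lemloc}, $\Phi(\nu)\lesssim1$.

Let $\psi_s$ be a standard mollifier supported in $U_s$, and write $V_s=\psi_s*V$ and $\mu_s=\psi_s*\mu$. Since $\dv T(V)=0$, we have $V_s\mu_s=\dv(T(V_s)-\psi_s*T(V))$. Moreover,
$$\big(\psi_s*T(V)-T(V_s)\big)(z)=\frac12\iint\psi_s(z-y)\,\psi_s(z-y')\,T(V(y)-V(y'))\,dy\,dy'.$$
Differentiating this formula and using \eqref{eqplan}, we get for small $s$
$$\int_{U_2}|V_s|\,d\mu_s\lesssim\frac1s\sup_{|a|\le2s}\int_{U_{5/2}}|V(\cdot+a)-V|^2\lesssim s+\int\frac{u_{s^2}-u}s\,d\nu .$$
The last integrand is bounded in $L^2(\nu)$ by \eqref{eqstar}, and it tends to $0$ wherever $\theta_\nu^{n,*}=0$. Hence the upper limit of the right hand side as $s\to0$ is at most $C\eta_k^{1/2}$. For suitable $s=s_k\to0$, the mollified fields therefore satisfy the hypotheses of Lemma \ref{lemvar}. But their divergences give mass at least $1$ to $U_{5/4}$, a contradiction.
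\end{proof}

\section{The main lemma}

For $p\in\R^d$ we define the excess
$$\Ex_p(x,r)=\fint_{B(x,r)}|V(y)-Y_p(y-x)|\,dy.$$

\begin{mlemma}\label{mlem}
For every $\delta>0$ there is $\lambda\in(0,1)$ with the following property. Let $V$ be admissible in $U_{10}$, with $\NN(0,10)\le1$ and $\int_{U_5}|g|^2d\mu\le\lambda$. Let $G$ be the set of points $x\in U_3$ for which there is $p=p(x)$ such that
$$|p|\ge\lambda\quad\text{and}\quad\Ex_p(x,r)\le\delta|p|\ \text{ for all $0<r\le\lambda$.}$$
Then $\mu(U_3\setminus G)\le\delta$.
\end{mlemma}

If $\delta$ is small, integration against bump functions shows that
\begin{equation}\label{eqG}
\Theta_\mu(x,r)\approx|p(x)|\lesssim\lambda^{-d}\quad\text{for $x\in G$, $0<r\le\lambda/2$.}
\end{equation}
We first treat fields which are close to some $Y_e$.

\begin{lemma}\label{lemflat}
For every $\delta>0$ there is $R>2$ such that the following holds. If $|e|=1$, $V$ is admissible in $U_R$, and $\int_{U_R}|V-Y_e|+\int_{U_R}|g|^2d\mu<1/R$, then
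$$\mu\big(\{x\in U_1:\textstyle\sup_{0<r\le1}\Ex_e(x,r)>\delta\}\big)\le\delta\,\mu(U_1).$$
\end{lemma}

\begin{proof}
Fix $e$ and a small $\delta$, and consider a sequence of such fields with $R\to\infty$. We omit the index, pass to subsequences freely, and write $o(1)$ for quantities that tend to $0$ along the sequence, uniformly in all other variables. Since $\mu\to2\HH^n|_{e^\perp}$, it is enough to show that the set in the statement has measure $o(1)$.

\emph{Step 1: the stopping radii.} We have $\int_{U_5}\omega^*(\cdot,1)^2d\mu=o(1)$. Indeed, Lemma \ref{lemcomp}(b) controls the small radii, and the convergence to $Y_e$ controls the radii bounded below. By the maximal inequality there is $E\subset U_4$, with $\mu(U_4\setminus E)=o(1)$, such that for $x\in E$ and $0<r\le1$,
\begin{equation}\label{eqE}
|x\cdot e|+\omega^*(x,1)=o(1),\qquad\int_{B(x,r)}\big(\omega^*(\cdot,1)^2+|g|^2\big)\,d\mu\le o(1)\,\mu(B(x,r)).
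\end{equation}
For $x\in E$, let $r(x)$ be the supremum of the radii $r\le1$ with $\Ex_e(x,r)>\delta$, or $0$ if there are none. Then $r(x)=o(1)$.

We claim that for $x\in E$ and every positive $r\in[r(x),4]$ there is $p=p(x,r)$ such that
\begin{equation}\label{eqp}
|p-e|\lesssim\delta,\qquad\Ex_p(x,10r)=o(1).
\end{equation}
It suffices to check this along a subsequence of any given sequence of pairs $(x,r)$. If $r$ stays away from $0$, take $p=e$. If $r\to0$, rescale $B(x,10r)$ to $U_1$. We have $\Ex_e(x,40r)\le\delta$, so by \eqref{eqmass} and \eqref{eqE} we can apply Lemma \ref{lemcomp}(c). Since $\Ex_e(x,10r)\le\delta$, the limit is not constant, and it equals $Y_p$ with $|p-e|\lesssim\delta$. This proves the claim. If $r(x)>0$, then $\Ex_e(x,r(x))=\delta$, and hence
\begin{equation}\label{eqdev}
|p(x,r(x))-e|\gtrsim\delta .
\end{equation}

\emph{Step 2: an approximating graph.} Choose $0<\varrho=o(1)$ such that $\mu(\{x\in E:0<r(x)<\varrho\})=o(1)$, and let
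$$D(y)=\varrho+\inf_{x\in E}\big(|y-x|+r(x)\big).$$
This function is $1$-Lipschitz. Every point of $e^\perp\cap U_3$ is within $o(1)$ of $E$, so $D(y)=|y\cdot e|+o(1)$ in $U_3$. Take a maximal family of points $y_j\in U_3$ such that the balls $B(y_j,D_j/100)$ are disjoint, where $D_j=D(y_j)$. The balls $B_j=B(y_j,D_j/20)$ have bounded overlap, and their halves cover $U_3$. Let $\{\psi_j\}$ be a partition of unity in $U_3$ subordinate to $\{B_j\}$, with $|\nabla^i\psi_j|\lesssim D_j^{-i}$ for $i\le2$.

Pick $x_j\in E$ with $|y_j-x_j|+r(x_j)\le D_j$, and define
$$\ell_j(y)=p(x_j,D_j)\cdot(y-x_j),\qquad\ell=\sum_j\psi_j\ell_j,\qquad\sigma=\sign\ell .$$
By \eqref{eqp}, the mean of $|V-\nabla|\ell_j||$ on $B(y_j,9D_j)$ is $o(1)$. If $B_k$ meets $B_j$, then the zero planes of $\ell_k$ and $\ell_j$ both meet $B(y_j,2D_j)$. Comparing the two approximations on $B(y_j,5D_j)$, we get $|\ell_k-\ell_j|=o(1)D_j$ there. Consequently, on $B_j\cap U_3$,
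\begin{equation}\label{eqell}
|\nabla^i(\ell-\ell_j)|=o(1)D_j^{1-i}\quad(i=0,1,2),\qquad\int_{B_j\cap U_3}|\sigma V-\nabla\ell|=o(1)D_j^d .
\end{equation}
In particular $|\nabla\ell-e|\lesssim\delta$, so $\Gamma=\{y\in U_3:\ell(y)=0\}$ lies on a Lipschitz graph of slope at most $C\delta$.

Let $x\in E\cap B_j\cap U_3$. For the field $\nabla|\ell_j|$, the quantity $\omega(x,5D_j)$ is comparable to $|\ell_j(x)|/D_j$, because $(y-x)\cdot\nabla|\ell_j|-|\ell_j|=-\ell_j(x)\sign\ell_j$. For $V$ it is $o(1)$, by \eqref{eqE}. Therefore
\begin{equation}\label{eqonE}
|\ell(x)|=o(1)D(x)\quad\text{for $x\in E\cap U_3$.}
\end{equation}

\emph{Step 3: changing the sign of $V$ below the graph.} Let $\zeta=\min(1,(2-8|\ell|/D)_+)$. Then $\zeta=1$ where $|\ell|\le D/8$, $\zeta=0$ where $|\ell|\ge D/4$, and $|\nabla\zeta|\lesssim1/D$. Set
$$W=\zeta\,\nabla\ell+(1-\zeta)\,\sigma V .$$
In the sense of measures,
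\begin{equation}\label{eqW}
|\dv W|+|\curl W|\lesssim\zeta|D^2\ell|+|\nabla\zeta|\,|\sigma V-\nabla\ell|+(1-\zeta)\mu .
\end{equation}
The balls $B_j$ that meet $U_2\cap\{\zeta>0\}$ are contained in $S=\{y\in U_3:|\ell(y)|\le D(y)/2\}$. If $y,y'\in S$ lie on a line parallel to $e$, then $(1-C\delta)|y-y'|\le(D(y)+D(y'))/2$, whence $|y-y'|\le3\min(D(y),D(y'))$. By Fubini's theorem $\int_SD^{-1}\lesssim1$, and so these balls satisfy $\sum D_j^n\lesssim1$. By \eqref{eqell}, the first two terms on the right of \eqref{eqW} have mass $o(1)$ in $U_2$. So does the third, since $\zeta=1$ on $E\cap U_2$ by \eqref{eqonE}.

By \eqref{eqonE} and the density of $E$ in the plane, $|\ell(y)-y\cdot e|\le C\delta|y\cdot e|+o(1)$. Thus $W=\sign(y\cdot e)V$ outside a slab of width $o(1)$, and $W\to e$ in $L^1(U_2)$. Take a cutoff $\chi$ equal to $1$ on $U_{3/2}$ and supported in $U_2$, and put $X=\chi(W-e)$. We have $\Delta X_i=\partial_i\dv X+\sum_k\partial_k(\partial_kX_i-\partial_iX_k)$. So each $X_i$ is a sum of components of the Riesz transforms of boundedly many measures $\pi$, each with $\|\pi\|=o(1)$.

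\emph{Step 4: the mass of the stopping points.} Let $x\in E\cap U_1$ with $r=r(x)\ge\varrho$. On the ball $B^+=B(x+4re,r)$ we have $D\le7r$ and, by \eqref{eqonE}, $\ell\ge2r$. Thus $X=V-e$ there. By \eqref{eqp}, \eqref{eqdev} and the standard kernel estimates,
$$\delta\lesssim\Big|\fint_{B^+}X\Big|\lesssim\sum_\pi\big(\RR_*\pi(z)+M_n|\pi|(z)\big)\quad\text{for all $z\in B(x,r)$.}$$
By Theorem \ref{teoweak}, the union of all these balls $B(x,r)$ meets $\Gamma$ in a set of $\HH^n$ measure $o(1)$. On the other hand, $\Ex_e(x,10r)\le\delta$ and \eqref{eqonE} give
$$\mu(B(x,5r))\lesssim r^n\lesssim\HH^n(\Gamma\cap B(x,r)).$$
By the $5r$-covering theorem, $\mu(\{x\in E\cap U_1:r(x)\ge\varrho\})=o(1)$. In view of the choice of $E$ and $\varrho$, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{mlem}]
Suppose that the lemma fails for fields $V_k$ and numbers $\lambda_k\to0$. By Lemma \ref{lemcomp}, we may assume that $V_k$ converges in $L^2_{loc}(U_5)$ to an admissible field $V$ with $g=0$. Almost every point $x$ for $\mu=\dv V$ is $0$-quiet and satisfies $\limsup_{r\to0}\NN(x,r)>0$, by Proposition \ref{proppos} and \eqref{eqmass}. By Lemma \ref{lemcomp}(b) for the constant sequence $V$, and the differentiation theorem, we may also assume that
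$$\omega^*(x,r)^2+\frac1{\mu(B(x,r))}\int_{B(x,r)}\omega^*(\cdot,2r)^2\,d\mu\to0\quad\text{as $r\to0$.}$$

Fix such an $x$, and let $0<c<\limsup_{r\to0}\NN(x,r)$. There are arbitrarily small radii with $\NN(x,r)\ge\max(c,\frac12\NN(x,4r))$, since otherwise iteration would give $\limsup_{r\to0}\NN(x,r)\le c$. Along these radii, Lemma \ref{lemcomp}(c) applies to $V(x+r\,\cdot)/\NN(x,r)$. The limit is not constant, by Lemma \ref{lemquiet}(a). So it equals $Y_e$ with $|e|=1$.

Given $\delta'\in(0,\delta)$, it follows that $x$ is the center of arbitrarily small balls $B(x,s)$ such that a positive multiple of $V(x+s\,\cdot)$ satisfies the hypothesis of Lemma \ref{lemflat} for $\delta'$. This condition is open in $s$, so we may require $\mu(\partial B(x,s))=0$. Finitely many disjoint such balls in $U_4$ cover $\overline U_3$ except for a set of $\mu$-measure less than $\delta'$. For large $k$ the same is true for $\mu_k$, and Lemma \ref{lemflat} applies to $V_k$ in each of these balls. Since $\lambda_k\to0$, we get $\mu_k(U_3\setminus G_k)\lesssim\delta'$. For small $\delta'$ this is a contradiction.
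\end{proof}

\section{The proof of Theorem \ref{main}}

We normalize so that $\rad(B_0)=\mu(B_0)=1$, and we may assume that $0<\ve\le1$. Let $\Omega$ be the interior of $2B_0$, and let $V$, $g$ and $a$ be as in Lemma \ref{lemadm}. Then $\int_\Omega|g|^2d\mu\le\ve$. Some ball $B(x,1/4)$ with $x\in B_0$ has measure $\gtrsim1$, so Lemma \ref{lemloc} gives $|a|\lesssim_{C_0}1$. Hence
\begin{equation}\label{eqtop}
\int_\Omega|V|\lesssim_{C_0}1 .
\end{equation}

\subsection{Part (ii) and Corollary \ref{coro}}
Cover $B_0$ by boundedly many balls of radius $1/10$ centered in $B_0$. By \eqref{eqtop}, for small $\ve$ we can rescale each of them to $U_1$ and apply Main Lemma \ref{mlem}, with a parameter $\delta'\ll\delta$. The resulting sets $G$ cover $B_0$ up to measure $\delta$, and the density bounds follow from \eqref{eqG} and the doubling condition.

Let $x,x'\in G$ with $0<s=|x-x'|\le\lambda/2$. Comparing the bounds for $\Ex_{p(x)}(x,s)$ and $\Ex_{p(x')}(x',2s)$ on $B(x,s)$, we obtain
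$$\min_\pm|p(x)\pm p(x')|\lesssim\delta'|p(x)|,\qquad|p(x)\cdot(x-x')|\lesssim\delta'|p(x)|\,s .$$
So the part of $G$ in any ball of radius $\lambda/4$ lies on a Lipschitz graph of slope at most $C\delta'$. This proves (ii).

For the corollary, take $\delta=1/2$. If \eqref{eqosc} fails for $\ve=\ve_0$, then \eqref{eqB} is trivial. Otherwise $\theta_\mu^{n,*}\ge L^{-1}\Theta_\mu(B_0)$ on a set of measure at least $\mu(B_0)/2$, and \eqref{eqB} holds again.\qed

\subsection{The power bound}
Let $\tau>0$ and let $F$ be the set of $\tau$-quiet points of $\Omega$ at which $\theta_\mu^{n,*}=0$. By Lemma \ref{lemrect} and the maximal inequality, there is an $n$-rectifiable set $\Gamma$ with
\begin{equation}\label{eqsplit}
\mu(B_0\setminus\Gamma)\le C\ve\tau^{-2}+\mu(F\cap B_0).
\end{equation}
We call $(x,r,N)$ a \emph{triple} if $x\in F$, $B(x,10r)\subset\Omega$ and $N\ge\NN(x,10r)$. In this case $\mu(B(x,r))\lesssim Nr^n$.

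\begin{keylemma}\label{key}
There is $c_1=c_1(n)\in(0,1/2)$ with the following property. For each triple $(x,r,N)$ with $\tau\le c_1N$, there are at most countably many triples $(x_i,r_i,N_i)$ such that
$$F\cap B(x,r)\subset\bigcup_iB(x_i,r_i),\qquad N_i\ge c_1N,\qquad\sum_iN_ir_i^n\le\tfrac14Nr^n .$$
\end{keylemma}

\begin{proof}
Rescale so that $x=0$ and $r=N=1$. We will choose $\kappa$, then $\delta$, and then $c_1$ small. Let $\lambda$ be given by Main Lemma \ref{mlem}, and fix $s_0=\kappa_1^j/2\le\lambda/100$. Since $\int_{U_5}|g|^2d\mu\lesssim\tau^2$, for small $c_1$ the Main Lemma applies and $\tau\le\delta s_0$. For $y\in F\cap U_1$ set
\begin{equation}\label{eqsy}
s(y)=\min\big(s_0,\tfrac1{10}\dist(y,G)\big).
\end{equation}
This is positive, because \eqref{eqG} implies that $\theta_\mu^{n,*}>0$ on $\overline G$.

Suppose first that $s=s(y)<s_0$, and take $y'\in G$ with $|y-y'|\le11s$. The bound for $\Ex_{p(y')}(y',21s)$ gives
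$$\NN(y,t)=(1+O(\delta))\,|p(y')|\ge\lambda/2\quad\text{for $\kappa_0s\le t\le10s$.}$$
As $\tau\le\delta\lambda$, Lemma \ref{lemquiet}(b) yields $\MM(y,s)\lesssim\mu(B(y,s))$. Cover these points by a subfamily of the balls $B(y,s(y))$ with bounded overlap, and assign to each ball the number $\NN(y,10s(y))$. The balls lie in $U_3\setminus G$, so they contribute at most $C\delta$ to $\sum N_ir_i^n$.

Now let $F'=\{y\in F\cap U_1:s(y)=s_0\}$. We have $\cS_{F'}(1/2)\lesssim1$, and \eqref{eqS} gives $\cS_{F'}(\kappa_1s)\le\frac12\cS_{F'}(s)+C(1+\tau/s)$ for $s\le1/2$. Hence $\cS_{F'}(s_0)\lesssim1$. Apply Lemma \ref{lemcontr} around the points of a maximal $s_0$-separated family in $F'$. The balls of radius $2s_0$ around them have bounded overlap and lie in $U_3\setminus G$, so
$$\cS_{F'}(\kappa s_0)\lesssim\kappa^{1/2}+\kappa^{-n-2}(\delta+\tau/s_0)\lesssim\kappa^{1/2}+\kappa^{-n-2}\delta .$$
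Take a maximal $\kappa s_0$-separated family $\{x_i\}\subset F'$, with $r_i=\kappa s_0$ and $N_i=\NN(x_i,10r_i)+r_i^2$. The terms $r_i^2$ add at most $C\kappa$ to $\sum N_ir_i^n$.

Altogether $\sum N_ir_i^n\lesssim\kappa^{1/2}+\kappa^{-n-2}\delta$, which is at most $1/4$ for suitable $\kappa$ and $\delta$. Also $N_i\ge\min(\lambda/2,(\kappa s_0)^2)\ge c_1$.
\end{proof}

By \eqref{eqtop}, we can cover $F\cap B_0$ using boundedly many triples with $r=1/10$ and $N\approx_{C_0}1$. We apply the Key Lemma repeatedly, and we stop at a triple when $c_1N<\tau$. The balls of the $k$-th generation have total measure $\lesssim_{C_0}4^{-k}$. So the stopping balls cover $\mu$-almost all of $F\cap B_0$.

Define $\eta\in(0,1)$ by $c_1^{-\eta}=2$. Each application of the Key Lemma gives $\sum N_i^{1-\eta}r_i^n\le\frac12N^{1-\eta}r^n$. Summing over the stopping triples of all generations, we get
$$\mu(F\cap B_0)\lesssim\sum Nr^n\lesssim\tau^\eta\sum N^{1-\eta}r^n\lesssim_{C_0}\tau^\eta .$$
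The choice $\tau=\ve^{1/(2+\eta)}$ in \eqref{eqsplit} proves the estimate in (i), with $\gamma_n=\eta/(2+\eta)$.

\subsection{The exponent $1/3$ in the plane}
Let $n=1$. By \eqref{eqsplit} with $\tau=\ve^{1/3}$, it suffices to prove that $\mu(F\cap B_0)\lesssim_{C_0}\tau$ when $\ve$ is small. In the plane, $\dv T(V)=0$ says exactly that $f=(V^1-iV^2)^2$ is holomorphic, where $V=(V^1,V^2)$. So the limits in Lemma \ref{lemcomp} satisfy $|V|=|f|^{1/2}$ with $f$ holomorphic.

For small $\ve$ we have $\NN(x,1/2)\gtrsim_{C_0}1$ for all $x\in B_0$. Otherwise some limit field would vanish on a disc, hence everywhere, although its divergence charges $\overline{B_0}$. By \eqref{eqtop}, there is thus an integer $m=m(C_0)$ with $\NN(x,1)\le2^{m/2}\NN(x,1/2)$ for $x\in B_0$. Let $\Lambda=\Lambda(m)\ge100$ be large. We call a ball $B(x,r)$ \emph{regular} if
$$x\in F,\qquad B(x,2\Lambda r)\subset\Omega,\qquad\NN(x,2\Lambda r)\le2^{m/2+1/4}\,\NN(x,\Lambda r).$$
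The balls of radius $1/(2\Lambda)$ centered in $F\cap B_0$ are regular.

\begin{lemma}\label{lemplane}
There is $c_2=c_2(m)>0$ such that, if $B(x,r)$ is regular and $\tau\le c_2\,\NN(x,\Lambda r)$, then $F\cap B(x,r)$ can be covered by regular balls whose radii add up to at most $r/2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $V_k$ with $x=0$, $r=1$, $\NN_k(0,\Lambda)=(10/\Lambda)^2$ and $\tau_k\to0$. In particular $\NN_k(0,10)\le1$. Pass to a limit $V$ in $U_{2\Lambda}$. Then $|V|=|f|^{1/2}$, $f\not\equiv0$, and $\NN(0,2\Lambda)\le2^{m/2+1/4}\NN(0,\Lambda)$.

The function $f$ has at most $m$ zeros in $\overline U_1$, counted with multiplicity. Indeed, the mean $I(t)$ of $|f|^{1/2}$ on $\partial U_t$ is non-decreasing. If we could factor out $m+1$ such zeros, subharmonicity would give
$$I(2t)\ge\Big(\frac{2t-1}{t+1}\Big)^{(m+1)/2}I(t)\quad\text{for $1<t<\Lambda$.}$$
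For large $\Lambda$, integration in $t$ contradicts the bound for $\NN(0,2\Lambda)$.

Fix a small $s>0$. If $z\in\overline U_1$ is a zero and $F_k$ meets $B(z,s)$ at a point $y$, we select $B(y,2s)$. As $f$ vanishes to order at most $m$ at $z$, this ball is regular for $V_k$, provided $\Lambda$ is large, $s$ is small and $k$ is large. These radii add up to at most $2ms\le1/4$.

On the compact set $P=\overline U_1\setminus\bigcup_zB(z,s)$ we have $|V|\ge c$ for some $c>0$. Apply Main Lemma \ref{mlem} to $V_k$ with a small $\delta$. Choose $s_0\le\lambda/(100\Lambda)$ so small that $|V|=(1+O(\delta))|V(y)|$ on $B(y,100\Lambda s_0)$ for all $y\in P$. Define $s(y)$ by \eqref{eqsy} for $y\in F_k\cap P$. For large $k$,
$$\NN_k(y,t)=(1+O_\Lambda(\delta))\,|V(y)|\quad\text{for $\kappa_0s(y)\le t\le2\Lambda s(y)$.}$$
If $s(y)=s_0$, this follows from the convergence of $V_k$. Otherwise take $y'\in G_k$ with $|y-y'|\le11s(y)$. The excess bound at $y'$ with radius $3\Lambda s(y)$ compares $\NN_k(y,t)$ with $|p(y')|$, and the one with radius $s_0$ compares $|p(y')|$ with $|V(y)|$.

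So the balls $B(y,s(y))$ are regular, and $c\,s(y)\lesssim\mu_k(B(y,s(y)))$ by Lemma \ref{lemquiet}(b). They lie in $U_3\setminus G_k$. Hence a subfamily with bounded overlap covers $F_k\cap P$ and has sum of radii at most $C\delta/c\le1/4$. Thus $V_k$ is not a counterexample.
\end{proof}

We start from boundedly many regular balls covering $F\cap B_0$ and iterate Lemma \ref{lemplane}, stopping when $c_2\NN(x,\Lambda r)<\tau$. The radii of the $k$-th generation add up to at most $C(C_0)2^{-k}$. Each stopping ball has measure $\lesssim_{C_0}\tau r$, by \eqref{eqmass}. The points of $F\cap B_0$ outside the stopping balls form an $\HH^1$-null set, which is $\mu$-null because $\theta_\mu^{1,*}=0$ on $F$. Therefore $\mu(F\cap B_0)\lesssim_{C_0}\tau$, as required.

\subsection{The exponent cannot exceed $1/3$}
Fix $m\ge2$; constants may now depend on $m$. The function $w(z)=1+|z|^2+3\operatorname{Re}z^{2m}$ equals $-1$ at the points of the unit circle where $\operatorname{Re}z^m=0$. So $cw<|\operatorname{Re}z^m|$ near that circle if $c>0$ is small. Define
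$$v(z)=\max\big(|\operatorname{Re}z^m|,\,cw(z)\big)\ \text{ for $|z|\le1$},\qquad v(z)=|\operatorname{Re}z^m|\ \text{ for $|z|>1$.}$$
This function is locally Lipschitz and subharmonic, and $\Delta v=4c$ near $0$.

For $x\in\R^d$ write $z=x_1+ix_2$, and let $0<s<1/10$. Let $\mathcal E$ be the fundamental solution of $\Delta$, plus the constant that makes it vanish on $\partial U_3$. For a large constant $A$, independent of $s$, set
$$u=\max\big(s^mv(z/s),\,A\mathcal E\big)\ \text{ in $U_4$},\qquad u=A\mathcal E\ \text{ outside $U_4$.}$$
Then $u$ is Lipschitz and subharmonic, $\mu=\Delta u$ has compact support and mass $A$, and $\nabla u=\RR\mu$. Since $\nabla u$ is bounded, so are $M_n\mu$ and $\RR_*\mu$. The ball $B_0=U_1$ satisfies $\mu(B_0)\approx1$, and it is $(\PP_\mu,C_0)$-doubling with $C_0$ independent of $s$.

In $U_2\cap\{|z|>s\}$ the measure $\mu$ lives on hyperplanes where the two one-sided limits of $\nabla u$ are opposite. So the principal value $\RR\mu$ vanishes there $\mu$-a.e. The set $U_2\cap\{|z|\le s\}$ has measure $\lesssim s^m$, and $|\RR\mu|\lesssim s^{m-1}$ on it. Thus \eqref{eqosc} holds with $\ve\approx s^{3m-2}$.

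On the other hand, the part of $\mu|_{B_0}$ that is absolutely continuous with respect to Lebesgue measure has mass $\gtrsim s^m$, and it vanishes on every $n$-rectifiable set. Letting $s\to0$, we find that $\gamma_n\le m/(3m-2)$. Letting $m\to\infty$ gives $\gamma_n\le1/3$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
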